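\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title[An unconditional weighted central limit theorem]{An unconditional weighted central limit theorem for $\log|\zeta(1/2+it)|$ with a sharp error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove, without the Riemann Hypothesis, that $\log|\zeta(1/2+it)|$ is asymptotically normal with mean $\log\log T$ and variance $\frac12\log\log T$ under the measure $|\zeta(1/2+it)|^2dt$ on $[T,2T]$. At $V$ standard deviations the error is $O(e^{-V^2/2}/\sqrt{\log\log T})$, at all levels $(\log T)^{\delta}\le|\zeta|\le(\log T)^{2-\delta}$, and this order is attained. For the measure $|\zeta(1/2+it)|^4dt$ we show unconditionally that the Gaussian law holds up to a defect of at most $1/81$.
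\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $T$ be large, write $L=\log T$ and $\LL=\log\log T$, and let $\Phi$ be the standard normal distribution function. Selberg \cite{Sel} showed that for fixed $V$
\[
\frac1T\operatorname{meas}\Big\{t\in[T,2T]:\log|\zeta(\tfrac12+it)|>V\sqrt{\LL/2}\Big\}\sim1-\Phi(V).
\]
Radziwi\l\l\ \cite{Radz} conjectured that this persists for $V=o(\sqrt\LL)$, and Hagen and Heap \cite{HH} have recently proved it. At the level $|\zeta|=L^k$, with $0<k<2$, the order of magnitude of the left hand side is known by work of Arguin and Bailey \cite{AB} and of Arguin and Creighton \cite{AC}, but the leading constant is not.

One way to study such large values is to change the measure. We abbreviate $|\zeta|=|\zeta(1/2+it)|$, let $\mu_r$ be the probability measure on $[T,2T]$ proportional to $|\zeta|^{2r}dt$, and put
\[
F_r(V)=\mu_r\Big(\log|\zeta|\le r\LL+V\sqrt{\LL/2}\Big),\qquad \Delta(V)=\frac{e^{-V^2/2}}{\sqrt\LL}.
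\]
Assuming the Riemann Hypothesis (RH), Fazzari proved that $F_r(V)\to\Phi(V)$, for $r=1$ in \cite{F1} and for $r=2$ in \cite{F2}. The second paper also treats larger integers $r$, under an additional moment conjecture. For a mollified weight in a family of Dirichlet $L$-functions there is an unconditional theorem of Bui, Evans, Lester and Pratt \cite{BELP}, but that weight does not move the mean.

Our main result removes RH from the theorem of \cite{F1}, with an error term that remains useful far into the tails.

\begin{thm}\label{thm1}
Let $0<\delta<1$. Unconditionally, and uniformly for $|V|\le(1-\delta)\sqrt{2\log\log T}$,
\[
F_1(V)=\Phi(V)+O\bigg(\frac{e^{-V^2/2}}{\delta\sqrt{\log\log T}}\bigg).
\]
In particular $\sup_{V\in\mathbb R}|F_1(V)-\Phi(V)|\ll(\log\log T)^{-1/2}$.
\end{thm}

The range of $V$ corresponds to $L^\delta\le|\zeta|\le L^{2-\delta}$. In this range each tail is Gaussian with relative error $O_\delta((1+|V|)/\sqrt\LL)$, so both tails are asymptotically Gaussian for $|V|=o(\sqrt\LL)$. For the fourth moment we prove the following.

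\begin{thm}\label{thm2}
Unconditionally, $F_2(V)\le\Phi(V)+O(\Delta(V))$ for $|V|\le\sqrt{2\LL}$, and
\[
F_2(V)\ge\Phi(V)-\frac1{81}-o(1)
\]
uniformly for $V\in\mathbb R$.
\end{thm}

Thus at least $80/81-o(1)$ of the fourth moment comes from values $|\zeta|=L^{2+o(1)}$. We have not been able to remove the term $1/81$. It comes from the fact that we can bound sixth moments of Dirichlet polynomials sharply only up to length $T^{1/3}$.

The error term in Theorem \ref{thm1} cannot be improved, in the following two senses.

\begin{thm}\label{thm3}
{\rm(i)} There is $\delta>0$ such that, for every large $T$, some $V\in[0,(1-\delta)\sqrt{2\LL}]$ satisfies
\[
|F_1(V)-\Phi(V)|\ge\tfrac12(1-\Phi(V))\gg\Delta(V).
\]
{\rm(ii)} If RH holds, then $\sup_V|F_1(V)-\Phi(V)|\gg\LL^{-1/2}$.
\end{thm}

Part (ii) is the only conditional statement in this paper. The factor $e^{-V^2/2}$ in Theorem \ref{thm1} also allows us to vary the exponent of the weight.

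\begin{cor}\label{cor}
Uniformly for $1/2\le k\le3/2$ and $V\in\mathbb R$,
\[
\frac1{TL^{k^2}}\int_T^{2T}|\zeta|^{2k}\,\one_{\log|\zeta|\le k\LL+V\sqrt{\LL/2}}\,dt=\Phi(V)+O\big(|k-1|+\LL^{-1/2}\big).
\]
\end{cor}

So if $k=k(T)\to1$, however slowly, the $2k$-th moment is asymptotic to $TL^{k^2}$ and the weighted central limit theorem holds. We do not obtain a limit law for a fixed non-integral $k$.

We now explain the method. In \cite{F1}, RH is needed to control the contribution of the zeros when $\log|\zeta|$ is compared with a sum over primes. We avoid the zeros by using
\[
|\zeta|^2\one_{\log|\zeta|\le v}\le e^{2v},\qquad |\zeta|^2\one_{\log|\zeta|>v}\le e^{-2v}|\zeta|^4,
\]
which reduce the comparison to twisted zeroth and fourth moments. Our prime sum has a length depending on $t$. Fix a small constant $\eta>0$, put
\[
\theta_j=e^j/\LL^2,\qquad B_j=2\lceil\theta_j^{-2/3}\rceil\qquad(j\ge0),
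\]
and let $J$ be the largest index with $\theta_J\le\eta$. With $I_0=[2,T^{\theta_0}]$ and $I_j=(T^{\theta_{j-1}},T^{\theta_j}]$ for $j\ge1$, define
\[
Y_j(t)=\Re\sum_{p\in I_j}p^{-1/2-it},\qquad X(t)=\sum_{0\le i\le j(t)}Y_i(t),
\]
where $j(t)$ is the largest $j\in\{-1,0,\dots,J\}$ such that $|Y_i(t)|\le B_i$ for all $0\le i\le j$. From now on $\eta$ is sufficiently small, and implied constants may depend on it.

\begin{prop}\label{prop1}
Let $v=r\LL+V\sqrt{\LL/2}$. If $r=1$ and $|V|\le(1-\delta)\sqrt{2\LL}$, then
\[
\mu_1(\log|\zeta|\le v<X)+\mu_1(X\le v<\log|\zeta|)\ll\Delta(V)/\delta.
\]
If $r=2$ and $|V|\le\sqrt{2\LL}$, then $\mu_2(\log|\zeta|\le v<X)\ll\Delta(V)$.
\end{prop}

\begin{prop}\label{prop2}
For $r\in\{1,2\}$ and $|V|\le\sqrt{2\LL}$,
\[
\mu_r\Big(X\le r\LL+V\sqrt{\LL/2}\Big)=\Phi(V)+O(\Delta(V)).
\]
\end{prop}

\begin{prop}\label{prop3}
Let $0<\varepsilon<1/100$. If $\eta$ is small enough in terms of $\varepsilon$, then
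\[
\mu_2(\log|\zeta|>X+\log\LL)\le(1/3+4\varepsilon)^4+o(1).
\]
\end{prop}

Propositions \ref{prop1} and \ref{prop2} give the asymptotic formula in Theorem \ref{thm1} and the upper bound in Theorem \ref{thm2}. By monotonicity, the formulae of Theorem \ref{thm1} and Proposition \ref{prop2} hold for all real $V$ with error $O(\LL^{-1/2})$. Since $\log\LL=o(\sqrt\LL)$, Propositions \ref{prop2} and \ref{prop3} give $F_2(V)\ge\Phi(V)-(1/3+4\varepsilon)^4-o(1)$ for every small $\varepsilon$, and Theorem \ref{thm2} follows.

Several of our tools come from earlier work. The blocks of primes and the truncated exponentials are those of Harper \cite{Har} and of Radziwi\l\l\ and Soundararajan \cite{RS}. Working between twisted zeroth and fourth moments is the idea of Heap, Radziwi\l\l\ and Soundararajan \cite{HRS}. Gaining a factor $\LL^{-1/2}$ by confining a prime sum to unit intervals goes back to \cite{ABR,AB}. The closest work is \cite{HH}, which treats the unweighted measure. Our comparison of level sets, the majorant in Lemma \ref{local} and the integration by parts in Lemma \ref{perron} have counterparts there, in Section 1.2 and Lemmas 2 and 6.

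\section{Proof of Proposition \ref{prop1}}

Fix a smooth function $\varphi$ supported in $[1,2]$, with $0\le\varphi\le1$, with $\varphi=1$ on $[1+L^{-2},2-L^{-2}]$, and with $\varphi^{(j)}\ll_jL^{2j}$. Put
\[
W_r(t)=|\zeta(\tfrac12+it)|^{2r}\varphi(t/T)\qquad(r=0,1,2).
\]
The second and fourth moments have asymptotic expansions with power-saving errors \cite{Tit,HB}, with leading terms $TL$ and $TL^4/(2\pi^2)$. Hence $\mu_r$ differs from the normalisation of $W_r\,dt$ by $O(L^{-2})$ in total variation. For $|V|\le\sqrt{2\LL}$ this is $O(\Delta(V))$. In Sections 2--4 we may therefore take $\mu_r$ to be the smoothed measure. The letter $C$ denotes constants which may change from line to line.

\subsection{Twisted moments}
Let $x_p$, for $p\le T$, be independent and uniformly distributed on the unit circle, and let $x(n)$ be their completely multiplicative extension. Let $\omega=(\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r)\in\mathbb C^{2r}$ have all real parts in $[-4/L,4/L]$, and put
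\[
w_{\omega,p}=\prod_{i=1}^r\Big(1-\frac{x_p}{p^{1/2+\alpha_i}}\Big)^{-1}\Big(1-\frac{\overline{x_p}}{p^{1/2+\beta_i}}\Big)^{-1},\qquad w_\omega=\prod_{p\le T}w_{\omega,p}.
\]
For bounded $z\in\mathbb C$, the logarithm of $w_{\omega,p}e^{z\Re x_p/\sqrt p}$ is
\[
\Big(\frac z2+\sum_ip^{-\alpha_i}\Big)\frac{x_p}{\sqrt p}+\Big(\frac z2+\sum_ip^{-\beta_i}\Big)\frac{\overline{x_p}}{\sqrt p}+\frac{c_1x_p^2+c_2\overline{x_p}^{\,2}}p+O(p^{-3/2}),
\]
with $c_1,c_2$ bounded and independent of $x_p$. Therefore
\begin{align}
\E\big[w_{\omega,p}e^{z\Re x_p/\sqrt p}\big]&=1+\frac{(r+z/2)^2}p+O(\epsilon_p),\label{euler}\\
\E\big|w_{\omega,p}e^{z\Re x_p/\sqrt p}\big|&=1+O(1/p),\label{eulerabs}
\end{align}
where $\epsilon_p=\min(1,|\omega|\log p)/p+p^{-3/2}$. By Mertens' estimates,
\begin{equation}\label{eps}
\sum_{p\le T}\epsilon_p\ll\log(2+L|\omega|).
\end{equation}
If $|\omega|\ll1/L$, then for each fixed $p$ the mean $\E w_{\omega,p}$ tends to a positive limit. It follows that $|\E w_\omega|\asymp L^{r^2}$ in this case.

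We call a weight $W\ge0$ on $[T,2T]$ \emph{admissible of order $r$ and level $c$} if there is a complex measure $\kappa$ on the set of these $\omega$ such that $\int(2+L|\omega|)^A|d\kappa|\ll_A1$ for every $A$, and
\begin{equation}\label{adm}
\frac1T\int W(t)\Big(\frac mn\Big)^{-it}dt=\int\E\big[x(m)\overline{x(n)}w_\omega\big]\,d\kappa(\omega)+O(T^{-3c})
\end{equation}
for all coprime $m,n\le T^c$.

\begin{lemma}\label{twist}
For $r=0,1,2$, the weight $W_r$ is admissible of order $r$ and of any level $c\le1/100$.
\end{lemma}

\begin{proof}
For $r=0$ we have $w_\omega=1$, and we integrate by parts.

For $r=1$ we use Selberg's twisted second moment,
\[
\int W_1(t)\Big(\frac mn\Big)^{-it}dt=\frac1{\sqrt{mn}}\int\Big(\log\frac t{2\pi mn}+2\gamma\Big)\varphi\Big(\frac tT\Big)dt+O(T^{29/30}L),
\]
which is \cite[Lemma 9.23]{Tit} summed over intervals of length $\asymp T^{14/15}$. We have
\[
\frac1{\sqrt{mn}}\Big(\log\frac t{2\pi mn}+2\gamma\Big)=\frac1{2\pi i}\oint_{|\alpha|=1/L}\Big(\frac{te^{2\gamma}}{2\pi}\Big)^{\alpha}(mn)^{-1/2-\alpha}\frac{d\alpha}{\alpha^2},
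\]
and $(mn)^{-1/2-\alpha}=\E[x(m)\overline{x(n)}w_\omega]/\E w_\omega$ for $\omega=(\alpha,\alpha)$. Since $|\E w_\omega|\asymp L$, this gives \eqref{adm} with a measure of bounded total variation.

For $r=2$ we use the twisted fourth moment of Hughes and Young \cite{HY}, in the form \cite[Theorem 1.1]{BBLR}. For $|\omega|\ll1/L$ and coprime $m,n\le T^{1/100}$ it states that
\begin{multline}\label{fourth}
\int\prod_{j=1}^2\zeta(\tfrac12+\alpha_j+it)\zeta(\tfrac12+\beta_j-it)\Big(\frac mn\Big)^{-it}\varphi\Big(\frac tT\Big)dt\\
=\sum_{\omega'}\mathcal A(\omega')\frac{\E[x(m)\overline{x(n)}w_{\omega'}]}{\E w_{\omega'}}\int\Big(\frac t{2\pi}\Big)^{(\Sigma\omega'-\Sigma\omega)/2}\varphi\Big(\frac tT\Big)dt+O(T^{4/5}).
\end{multline}
Here $\Sigma\omega$ is the sum of the coordinates of $\omega$,
\[
\mathcal A(\omega)=\zeta(2+\Sigma\omega)^{-1}\prod_{i,j=1}^2\zeta(1+\alpha_i+\beta_j),
\]
and $\omega'$ runs over the six ways of splitting $\{\alpha_1,\alpha_2,-\beta_1,-\beta_2\}$ into $\{\alpha_1',\alpha_2'\}$ and $\{-\beta_1',-\beta_2'\}$. (On expanding $w_{\omega',p}$ in powers of $x_p$, the quotient of expectations becomes $(mn)^{-1/2}$ times the two finite Euler products denoted by $B$ in \cite{BBLR}.)

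By holomorphy, the left hand side of \eqref{fourth} at $\omega=0$ equals its average over the torus $|\omega_j|=j/L$, $1\le j\le4$. On this torus $|\omega_i\pm\omega_j|\ge1/L$ for $i\ne j$, so $\mathcal A(\omega')\ll L^4\asymp|\E w_{\omega'}|$. This gives \eqref{adm}.
\end{proof}

In the next two lemmas $W$ is admissible of order $r$ and level $c$, and $\eta$ is small in terms of $c$. We put $\ell_i=\lceil\theta_i^{-3/4}\rceil$ for $i\ge0$, and by convention $\theta_{-1}=1/L$.

\begin{lemma}\label{mean}
Fix $C_0\ge1$. Let $-1\le j\le J$ and $|z|\le10$. For $0\le i\le J$, let $f_i$ be a polynomial of degree at most $3\ell_i$, the absolute values of whose coefficients have sum at most $C_0$. Suppose that for all real $y$
\[
|f_i(y)-e^{zy}|\le C_0e^{C_0|y|-\ell_i}\quad(i\le j),\qquad|f_i(y)|\le C_0e^{C_0|y|}\quad(i>j).
\]
Then
\[
\frac1T\int W(t)\prod_{i=0}^Jf_i(Y_i(t))\,dt\ll\theta_j^{-C}\big|L^{(r+z/2)^2}\big|.
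\]
\end{lemma}

\begin{proof}
We have $\sum_i3\ell_i\theta_i\ll\eta^{1/4}$, so this sum is at most $c$. Hence $\prod_if_i(Y_i(t))$ is a linear combination of terms $(m/n)^{-it}$ with $m,n\le T^c$, and the absolute values of the coefficients have sum at most $C_0^{J+1}T^c\le T^{2c}$. By \eqref{adm}, the mean value is
\begin{equation}\label{model}
\int\E\Big[w_\omega\prod_if_i(\mathbf Y_i)\Big]d\kappa(\omega)+O(T^{-c}),\qquad\mathbf Y_i=\sum_{p\in I_i}\frac{\Re x_p}{\sqrt p}.
\end{equation}
The error term is acceptable, and the expectation factors over the blocks and the remaining primes. Put $s_i=\sum_{p\in I_i}1/p$, so that $s_i\ll\theta_i^{-1/2}$. From \eqref{eulerabs} with $z=\pm C_0$,
\begin{equation}\label{crude}
\E\Big[e^{C_0|\mathbf Y_i|}\prod_{p\in I_i}|w_{\omega,p}|\Big]\le2e^{Cs_i}.
\end{equation}
By \eqref{euler} and \eqref{crude}, the factor of a block $i\le j$ has modulus at most $G_i+O(e^{Cs_i-\ell_i})$, where
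\[
G_i=\exp\Big(s_i\Re\big((r+z/2)^2\big)+C\sum_{p\in I_i}\epsilon_p\Big)\ge e^{-Cs_i}.
\]
This bound is $G_i(1+O(e^{-\ell_i/2}))$. Since $\sum_{i\le j}s_i=\LL+\log\theta_j+O(1)$, it follows from \eqref{eps} that these blocks together contribute
\[
\ll(2+L|\omega|)^C\theta_j^{-C}\big|L^{(r+z/2)^2}\big|.
\]
There are at most $\log(1/\theta_j)$ blocks with $i>j$, and the reciprocals of the primes $p\le T$ outside $I_0\cup\dots\cup I_j$ have sum $\log(1/\theta_j)+O(1)$. By \eqref{crude} and \eqref{eulerabs}, all the other factors contribute $O(\theta_j^{-C})$. It remains to integrate against $|d\kappa|$ in \eqref{model}.
\end{proof}

\subsection{A local bound}
Let $E_\ell(w)=\sum_{m\le\ell}w^m/m!$. Then
\begin{equation}\label{taylor}
|E_\ell(w)|\le e^{|w|},\qquad|E_\ell(w)-e^w|\le e^{3|w|-\ell}.
\end{equation}
Put $H_i(y)=E_{\ell_i}(5y)^2+E_{\ell_i}(-5y)^2$, so that $1\le E_{\ell_i}(5|y|)\le H_i(y)\le2e^{10|y|}$ for real $y$. Define the functions of $t$
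\[
\mathcal E_j(z)=\prod_{0\le i\le j}E_{\ell_i}(zY_i(t)),\qquad M=\prod_{j(t)<i\le J}H_i(Y_i(t))\ge1.
\]
As $\eta$ is small, we have $20B_i\le\ell_i/2$, and $\sum_ie^{-\ell_i/2}$ is small. So \eqref{taylor} gives, for every $t$ and $|z|\le5$,
\begin{equation}\label{approx}
\big|\mathcal E_{j(t)}(z)e^{-zX}-1\big|\le\tfrac1{10},\qquad\big|\mathcal E_J(z)e^{-zX}\big|\le2M.
\end{equation}

\begin{lemma}\label{local}
Uniformly for $-6\le b\le6$ and $u\in\mathbb R$,
\[
\frac1T\int_{u\le X\le u+1}Me^{bX}W\,dt\ll\frac{L^{(r+b/2)^2}}{\sqrt\LL},\qquad\frac1T\int Me^{bX}W\,dt\ll L^{(r+b/2)^2}.
\]
\end{lemma}

\begin{proof}
Let
\[
D_j=\int_{-1/2}^{1/2}\mathcal E_j(b/2+i\xi)e^{-i\xi u}d\xi.
\]
If $j(t)=j$ and $u\le X\le u+1$, then \eqref{approx} gives $\Re D_j\ge(\cos\frac12-\frac1{10})e^{bX/2}\ge\frac12e^{bX/2}$. Hence, for all $t$,
\[
\one_{j(t)=j}\,\one_{u\le X\le u+1}\,Me^{bX}\le4|D_j|^2\Big(\frac{Y_{j+1}}{B_{j+1}}\Big)^{B_{j+1}}\prod_{i>j}H_i(Y_i),
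\]
where the last two factors are absent if $j=J$. The right hand side is nonnegative everywhere, because $B_{j+1}$ is even.

Write $|D_j|^2$ as a double integral over $\xi,\xi'$, and put $z_1=b/2+i\xi$ and $z_2=b/2-i\xi'$. We apply Lemma \ref{mean} with $z=z_1+z_2$ and
\[
f_i(y)=\begin{cases}E_{\ell_i}(z_1y)E_{\ell_i}(z_2y)&(i\le j),\\ (ey/B_i)^{B_i}H_i(y)&(i=j+1),\\ H_i(y)&(i>j+1).\end{cases}
\]
Its hypotheses follow from \eqref{taylor} and $(e|y|/B)^B\le e^{|y|}$. Now
\[
\big|L^{(r+z/2)^2}\big|=L^{(r+b/2)^2}e^{-(\xi-\xi')^2\LL/4},
\]
and the integral of the last factor over $\xi,\xi'$ is $O(\LL^{-1/2})$. Summing over $j$ gives the first bound, since
\[
\theta_J^{-C}+\sum_{-1\le j<J}\theta_j^{-C}e^{-B_{j+1}}\ll1.
\]
Here the term $j=-1$ is at most $L^C\exp(-\LL^{4/3})$. The second bound follows in the same way, with $\mathcal E_j(b/2)$ in place of $D_j$.
\end{proof}

\subsection{Conclusion of the proof}
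Put $a=V\sqrt{2/\LL}\in[-2,2]$. Then
\begin{equation}\label{saddle}
v=(r+a/2)\LL,\qquad e^{-av}L^{(r+a/2)^2-r^2}=e^{-V^2/2}.
\end{equation}
Where $\log|\zeta|\le v$ and $v+h\le X\le v+h+1$, we have
\[
W_r\le e^{2rv}W_0\le e^{-av}e^{-(a+2r)h}e^{(a+2r)X}W_0.
\]
We apply Lemma \ref{local} to $W_0$ with $b=a+2r$, divide by $T^{-1}\int W_r\asymp L^{r^2}$, and sum over integers $h\ge0$. By \eqref{saddle},
\[
\mu_r(\log|\zeta|\le v<X)\ll\Delta(V)\sum_{h\ge0}e^{-(a+2r)h}.
\]
This suffices, because $a+2r\ge2\delta$ when $r=1$, and $a+2r\ge2$ when $r=2$.

Now let $r=1$. Where $\log|\zeta|>v$ and $v-h-1\le X\le v-h$, we have
\[
W_1\le e^{-2v}W_2\le e^{-av}e^{-(2-a)h}e^{(a-2)X}W_2.
\]
We apply Lemma \ref{local} to $W_2$ with $b=a-2$. Since $2+b/2=1+a/2$, we obtain
\[
\mu_1(X\le v<\log|\zeta|)\ll\Delta(V)\sum_{h\ge0}e^{-(2-a)h}\ll\Delta(V)/\delta.
\]
This proves Proposition \ref{prop1}.\qed

\section{Proof of Proposition \ref{prop2}}

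\subsection{Sketch of the proof}
The last blocks have length a fixed power of $T$, so the measure of the set where $j(t)<J$ need not tend to zero, and we cannot discard this set. Instead we use $\mathcal E_J(z)$ in place of $e^{zX}$ in Perron's formula, for every $t$. The two functions agree at the pole $z=0$. The resulting error is therefore concentrated where $X$ is close to $v$, and Lemma \ref{local} controls it. For the same reason, an upper bound for the mean of $\mathcal E_J(z)$ is enough to evaluate the main term.

\subsection{Proof of Proposition \ref{prop2}}
Fix a smooth even function $\rho$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. In the integrals below $z=a+i\xi$.

\begin{lemma}\label{perron}
Let $0<|a|\le2$ and $y\in\mathbb R$. Let $g$ be entire, with $g(0)=1$ and $|g(z)|\le K$ for $|z|\le5$. Then
\[
\frac1{2\pi}\int\rho(\xi)g(z)e^{zy}\frac{d\xi}z=\one_{y>0}-\one_{a<0}+O\Big(\frac{Ke^{ay}}{1+y^2}\Big).
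\]
\end{lemma}

\begin{proof}
By Cauchy's estimates, $(g(z)-1)/z$ and its first two derivatives are $O(K)$ on the segment of integration. Estimating trivially if $|y|\le1$, and integrating by parts twice otherwise, we reduce to the case $g=1$.

If $|y|\le1$, the integral is then $O(1)$, because $(e^{zy}-1)/z\ll1$ and
\[
\int\rho(\xi)\frac{d\xi}z=\int\rho(\xi)\frac{a\,d\xi}{a^2+\xi^2}\ll1.
\]
If $|y|>1$, Perron's formula gives $\frac1{2\pi}\int e^{zy}d\xi/z=\one_{y>0}-\one_{a<0}$. Two integrations by parts give $\int(1-\rho(\xi))e^{zy}d\xi/z\ll e^{ay}/y^2$.
\end{proof}

By right continuity we may assume that $V\ne0$. Take $a$ and $v$ as in \eqref{saddle}. By \eqref{approx}, Lemma \ref{perron} applies for each $t$ with $g(z)=\mathcal E_J(z)e^{-zX}$, $y=X-v$ and $K=2M$. Splitting the range of $X$ into unit intervals and using Lemma \ref{local} and \eqref{saddle}, we find
\[
\int\frac{Me^{a(X-v)}}{1+(X-v)^2}\,d\mu_r\ll\Delta(V).
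\]
Hence
\begin{equation}\label{inv}
\mu_r(X>v)-\one_{a<0}=\frac1{2\pi}\int\rho(\xi)G(z)L^{rz+z^2/4}e^{-zv}\frac{d\xi}z+O(\Delta(V)),
\end{equation}
where
\[
G(z)=L^{-rz-z^2/4}\int\mathcal E_J(z)\,d\mu_r.
\]
The function $G$ is entire, and $G(0)=1$. Lemma \ref{mean}, with $j=J$ and $f_i(y)=E_{\ell_i}(zy)$, shows that $G(z)\ll1$ for $|z|\le5$. By Schwarz's lemma $G(z)=1+O(|z|)$ there. Consequently $(\rho(\xi)G(z)-1)/z\ll1$ for all real $\xi$. Moreover
\[
L^{rz+z^2/4}e^{-zv}=e^{-V^2/2}e^{-\xi^2\LL/4}.
\]
So replacing $\rho(\xi)G(z)$ by $1$ in \eqref{inv} costs $O(\Delta(V))$. Finally, $L^{rz+z^2/4}$ is the moment generating function of the normal law with mean $r\LL$ and variance $\LL/2$, and Laplace inversion gives
\[
\frac1{2\pi}\int L^{rz+z^2/4}e^{-zv}\frac{d\xi}z=1-\Phi(V)-\one_{a<0}.
\]
This proves Proposition \ref{prop2}.\qed

\section{Proof of Proposition \ref{prop3}}

Let $\mathcal B$ be the set where $|\zeta|>\LL e^X$, and let $Z(t)=e^{i\vartheta(t)}\zeta(1/2+it)$ be Hardy's function, which is real. On the scale $1/L$, the frequencies of $Z$ fill $[-1/2,1/2]$. We show that on $\mathcal B$ only the middle third of this interval matters. We then replace $Z^2$ on $\mathcal B$ by a quadratic expression with small mean square.

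\subsection{Removing the outer frequencies}
Let $\|\cdot\|_p$ be the $L^p$ norm for the measure $\varphi(t/T)dt/\int W_2$. Thus $\|Z\|_4=1$ and $\mu_2(\mathcal B)=\|\one_{\mathcal B}Z^2\|_2^2$. Put $Z_u(t)=Z(t+u/L)$. For fixed $f\in C_c^\infty(\mathbb R)$, write $f(\xi)=\int\check f(u)e^{i\xi u}du$ and define
\[
Z[f]=\int\check f(u)Z_u\,du,\qquad A_f(t)=\sum_{n\le T}f\Big(\frac12-\frac{\log n}L\Big)n^{-1/2-it}.
\]
For $T/2\le\tau\le3T$ we have $\vartheta'(\tau)=L/2+O(1)$ and, by \cite[Theorem 4.11]{Tit},
\[
\zeta(\tfrac12+i\tau)=\sum_{n\le T}n^{-1/2-i\tau}+O(T^{-1/2}).
\]
So for fixed $u$ the functions $Z_u$ and $e^{i\vartheta(t)+iu/2}\sum_{n\le T}n^{-1/2-it-iu/L}$ differ by $o(1)$ in $\|\cdot\|_4$. Both have norm $O(1+|u|)$ for all $u$, by the fourth moment if $|u|\le T$ and trivially otherwise. By dominated convergence,
\begin{equation}\label{filter}
\|Z[f]\|_4\ll_f1,\qquad\|Z[f]-e^{i\vartheta}A_f\|_4=o(1).
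\end{equation}
In particular $\|Z[f_0]-Z\|_4=o(1)$ if $f_0\in C_c^\infty(\mathbb R)$ equals $1$ on $[-1/2,1/2]$.

\begin{lemma}\label{outer}
If $f$ vanishes on $[-1/6-\varepsilon,1/6+\varepsilon]$, then $\|\one_{\mathcal B}Z[f]\|_4=o(1)$.
\end{lemma}

\begin{proof}
As $Z$ is real, replacing $f(\xi)$ by $\overline{f(-\xi)}$ conjugates $Z[f]$. By linearity we may thus assume that $f$ is supported in $[1/6+\varepsilon,\infty)$. Then $A_f$ has length at most $T^{1/3-\varepsilon}$.

We claim that $W=|A_f|^6\varphi(t/T)$ is admissible of order $3$ and level $\varepsilon$. Let $m,n\le T^\varepsilon$. The nonzero frequencies in $|A_f|^6(m/n)^{-it}$ have size $\gg T^{2\varepsilon-1}$, so by repeated integration by parts they contribute $O(T^{-1})$ to the left hand side of \eqref{adm}. The diagonal terms contribute $\E[x(m)\overline{x(n)}|\mathbf A|^6]\int\varphi$, where
\[
\mathbf A=\sum_nf\Big(\frac12-\frac{\log n}L\Big)\frac{x(n)}{\sqrt n}=\int\check f(u)e^{iu/2}\prod_{p\le T}\Big(1-\frac{x_p}{p^{1/2+iu/L}}\Big)^{-1}du.
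\]
Thus $|\mathbf A|^6$ is a sixfold integral of functions $w_\omega$ with purely imaginary $\omega$. The rapid decay of $\check f$ gives the required bounds for $\kappa$, and the claim follows.

Lemma \ref{local} with $b=-2$ now gives $\int e^{-2X}W\,dt\ll TL^4$. Distinguishing whether or not $|A_f|^2\ge\LL e^{2X}$, we see that
\[
|A_f|^4\one_{\mathcal B}\le\LL^{-1}e^{-2X}|A_f|^6+\LL^2e^{4X}\one_{\mathcal B}\le\LL^{-1}e^{-2X}|A_f|^6+\LL^{-2}|\zeta|^4.
\]
Hence $\|\one_{\mathcal B}A_f\|_4^4\ll1/\LL$, and we conclude by \eqref{filter}.
\end{proof}

\subsection{A substitute for $Z^2$}
Write $\langle f,g\rangle=\int_{-1/2}^{1/2}f\overline g\,d\xi$.

\begin{lemma}\label{wronski}
For fixed $f,g\in C_c^\infty(\mathbb R)$,
\[
\big\|Z[f]Z[g']-Z[f']Z[g]\big\|_2^2\longrightarrow12\big(\langle f,f\rangle\langle g,g\rangle-|\langle f,g\rangle|^2\big).
\]
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_4$ be distinct reals, and put $u_{jk}=u_j-u_k$. Use \eqref{fourth} with $m=n=1$ and $\omega=(iu_1,iu_2,-iu_3,-iu_4)/L$. Since $2\pi^2/\zeta(2)=12$, we get
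\begin{align*}
\frac{\int Z_{u_1}Z_{u_2}Z_{u_3}Z_{u_4}\varphi(t/T)dt}{\int W_2}&\longrightarrow12\sum_{\substack{I\subset\{1,2,3,4\}\\|I|=2}}\frac{\exp\big(\frac i2\sum_{j\in I}u_j-\frac i2\sum_{k\notin I}u_k\big)}{\prod_{j\in I,\,k\notin I}u_{jk}}\\
&=12\,\frac{S(u_{13})S(u_{24})-S(u_{14})S(u_{23})}{u_{12}u_{34}},
\end{align*}
where $S(u)=\int_{-1/2}^{1/2}e^{i\xi u}d\xi$. The last identity is checked by comparing the coefficients of the six exponentials, using $u_{13}u_{24}-u_{14}u_{23}=u_{12}u_{34}$. This determinant form of the shifted moment is known; see K\"osters \cite{Kos}. Now
\[
Z[f]Z[g']-Z[f']Z[g]=-i\iint\check f(u_1)\check g(u_2)\,u_{12}\,Z_{u_1}Z_{u_2}\,du_1du_2.
\]
We multiply by the conjugate, integrate over $t$, and use dominated convergence. The factor $u_{12}u_{34}$ cancels. The lemma then follows from
\[
\iint\check f(u)\overline{\check g(u')}S(u-u')\,du\,du'=\langle f,g\rangle.\qedhere
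\]
\end{proof}

Choose a smooth $f$ with $0\le f\le1$, equal to $1$ for $|\xi|\le1/6+\varepsilon$ and to $0$ for $|\xi|\ge1/6+2\varepsilon$. Put
\[
g(\xi)=\xi f(\xi),\qquad Q=Z[f]Z[g']-Z[f']Z[g].
\]
Lemma \ref{outer} applies to $f_0-f$, to $f_0-g'$ and to $f'$. So $Z-Z[f]$, $Z-Z[g']$ and $Z[f']$, restricted to $\mathcal B$, are all $o(1)$ in $\|\cdot\|_4$. By \eqref{filter} and H\"older's inequality, $\|\one_{\mathcal B}(Z^2-Q)\|_2=o(1)$. With $d=1/3+4\varepsilon$ we have $\langle f,f\rangle\le d$ and $\langle g,g\rangle\le d^3/12$. Lemma \ref{wronski} therefore gives
\[
\mu_2(\mathcal B)\le\|Q\|_2^2+o(1)\le d^4+o(1),
\]
which is Proposition \ref{prop3}.\qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{thm3}}

We return to the unsmoothed measures and write $y=\log|\zeta|$. Let $N_k$ be the distribution function of the normal law with mean $k\LL$ and variance $\LL/2$. Completing the square gives
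\begin{equation}\label{tilt}
e^{(2k-2)u}N_1'(u)=L^{k^2-1}N_k'(u).
\end{equation}

\subsection{Proof of Corollary \ref{cor}}
The set where $y\le\LL/10$ contributes at most $TL^{k/5}$ to the $2k$-th moment. By the fourth moment, the set where $y>19\LL/10$ contributes $O(TL^{4-19(4-2k)/10})$. Both are $O(TL^{k^2-1/10})$.

Between these two levels, Theorem \ref{thm1} says that $\mu_1(y\le u)=N_1(u)+R(u)$ with $R(u)\ll N_1'(u)$. Partial integration and \eqref{tilt} give, for any subinterval $(u_1,u_2]$,
\[
\int_{u_1<y\le u_2}e^{(2k-2)y}d\mu_1=L^{k^2-1}\Big(N_k(u_2)-N_k(u_1)+O\big(\LL^{-1/2}+|k-1|\big)\Big).
\]
The mass of $N_k$ outside $[\LL/10,19\LL/10]$ is $O(L^{-1/10})$. The corollary follows on multiplying by $\int_T^{2T}|\zeta|^2dt=TL+O(T)$.\qed

\subsection{Proof of Theorem \ref{thm3}(i)}
Fix a small $\varepsilon>0$, and put $v=(2-\varepsilon/2)\LL$ and $K=L^3N_2'(v)$. Suppose that, for arbitrarily large $T$,
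\begin{equation}\label{suppose}
\frac12\le\frac{\mu_1(y>u)}{1-N_1(u)}\le2\qquad\text{for all }u\in[v-1/\varepsilon,v].
\end{equation}
For these $u$, \eqref{tilt} gives $e^{2u}(1-N_1(u))\sim Ke^{-\varepsilon(v-u)}/(2-\varepsilon)$. By Fubini's theorem,
\[
\int_{v-1/\varepsilon}^v2e^{2u}\mu_1(y>u)\,du\le\int_{y\le v}e^{2y}d\mu_1+e^{2v}\mu_1(y>v).
\]
By \eqref{suppose}, the left hand side is at least $0.3K/\varepsilon$, and the last term is $O(K)$. We also have $N_2(v)\sim N_2'(v)/\varepsilon$, so the upper bound in Theorem \ref{thm2} gives
\[
\int_{y\le v}e^{2y}d\mu_1=(1+o(1))\frac{L^3}{2\pi^2}\,\mu_2(y\le v)\le K\Big(\frac1{2\pi^2\varepsilon}+O(1)\Big).
\]
The implied constants are absolute once $T$ is large in terms of $\varepsilon$. Since $1/(2\pi^2)<0.3$, this is a contradiction for small $\varepsilon$. Hence \eqref{suppose} fails for every large $T$, which proves (i) with $\delta=\varepsilon/2$.\qed

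\subsection{Proof of Theorem \ref{thm3}(ii)}
Assume RH, and write $\zeta(s)=\chi(s)\zeta(1-s)$. For $T\le\Im s\le2T$ and $\Re s\ge1/2$, the function $\zeta(s)^2\log\zeta(s)$ is continuous, holomorphic in the interior, and $O(T^{1/10})$. Its Dirichlet coefficients are $b_n=\partial_zd_z(n)|_{z=2}$, where $\zeta(s)^z=\sum_nd_z(n)n^{-s}$. On the critical line, the real part of $\chi(1-s)\zeta(s)^2\log\zeta(s)$ is $|\zeta|^2\log|\zeta|$.

Gonek \cite[Lemma 5]{Gon} showed that if $\sigma>1$ is fixed and $b_n\ll_\varepsilon n^\varepsilon$, then
\[
\frac1{2\pi}\int_1^T\chi(1-\sigma-it)\sum_n\frac{b_n}{n^{\sigma+it}}\,dt=\sum_{n\le T/2\pi}b_n+O(T^{\sigma-1/2}).
\]
Moving the line of integration to $\sigma=11/10$, we obtain
\[
\int_T^{2T}|\zeta|^2\log|\zeta|\,dt=2\pi\sum_{T/2\pi<n\le T/\pi}b_n+O(T^{3/4}).
\]
By \cite[Theorem 7.17]{MV}, $\sum_{n\le x}d_z(n)=x(\log x)^{z-1}/\Gamma(z)+O(x(\log x)^{\Re z-2})$ for bounded $z$. We differentiate this by Cauchy's formula on $|z-2|=1/2$. Since $\Gamma'(2)=1-\gamma$, we get $\int y\,d\mu_1=\LL+\gamma-1+o(1)$, that is,
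\[
\sqrt{\LL/2}\int_{\mathbb R}(F_1(V)-\Phi(V))\,dV=1-\gamma+o(1).
\]
Let $V_0\ge1$. By Theorem \ref{thm1}, the range $V_0<|V|\le\sqrt\LL$ contributes $O(e^{-V_0^2/2})$ to the left hand side. By monotonicity, the range $\sqrt\LL<|V|\le\LL$ contributes $o(1)$. So does the range $|V|>\LL$, by the bounds $\mu_1(y\le u)\ll e^{2u}$ and $\mu_1(y>u)\ll L^3e^{-2u}$. Taking $V_0$ to be a large constant, we conclude that $F_1(V)-\Phi(V)\gg\LL^{-1/2}$ for some $|V|\le V_0$.\qed

\end{document}
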